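\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\KS}{\mathsf{KSubG}}
\newcommand{\sF}{\mathsf{sF}}
\newcommand{\es}[2]{\langle #1|#2\rangle}
\newcommand{\ba}{\mathbin{\mathbf{a}}}
\newcommand{\be}{\mathbin{\beta}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\unf}{\mathsf{u}}
\newcommand{\pr}{\operatorname{\mathsf{pr}}}
\newcommand{\cn}{\operatorname{\mathsf{cn}}}

\begin{document}

\title{Short Cut-Free Subatomic Proofs via\\ Truth Tables and Guarded Substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

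\begin{abstract}
Guarded substitutions are explicit substitutions that act only on marked occurrences of a variable. Barrett, Guglielmi, Ralph and Stra{\ss}burger added them to subatomic logic and proved that the resulting system p-simulates substitution Frege without using the cut.

In this paper we give a short proof of that theorem, in a stronger form: every tautology of size $m$ has a cut-free proof of size $O(m^3)$, which can be built in polynomial time. The proof starts from a compressed truth table and uses a single rule scheme. It follows that recognising proofs, as they were defined, is coNP-hard. We therefore also show that the simulation survives when proofs must be checkable in polynomial time.
\end{abstract}

\section{Introduction}

A proof can be kept short by reusing a lemma, which is the role of the cut, or by reusing a statement with new values for its atoms, which is the role of substitution. Frege systems with substitution~\cite{CR} have both mechanisms, and no superpolynomial lower bound is known for them. Deep inference allows the two mechanisms to be separated and compared~\cite{BruG,NS}.

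\emph{Subatomic logic}~\cite{AG,BG} is a form of deep inference in which an atom $a$ is a binary connective. The formula $B\ba C$ chooses $B$ or $C$ according to whether $a$ is false or true. Identity, contraction and cut then share one linear rule shape. With explicit substitutions, even the rules for units can be dispensed with~\cite{BGR}. Barrett, Guglielmi, Ralph and Stra{\ss}burger~\cite{BGRS} went on to introduce \emph{guarded substitutions}, and proved that their cut-free system, here written $\KS$, p-simulates substitution Frege.

Their proof is the only one we know of. It first restricts the Frege proof to substitutions of units, using a theorem of Buss~\cite{Buss}. It then runs in three phases, supported by two merge lemmas. The first phase translates the Frege proof line by line, the second pushes a decision tree through the result, and the third carries out the guarded substitutions.

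In this paper we show that only the last line $P$ of the Frege proof is needed. An explicit substitution gives a unary operator $\Box_a$ that branches on $a$ while storing its argument once. With one box for each atom we write down the truth table of $P$ in linear size. If $P$ is a tautology, this table is a legitimate premise for a proof. Boxes distribute over every connective $\beta$ without cut,
\[
\Box_a(B\be C)\;\Longrightarrow\;\Box_aB\be\Box_aC ,
\]
and moving them down to the leaves turns the table into $P$. That is the whole argument.

For a proof system in the sense of Cook and Reckhow~\cite{CR}, short proofs of all tautologies would imply $\mathrm{NP}=\mathrm{coNP}$. No such conclusion follows here. The steps of a derivation are easy to check, but the condition that~\cite{BGRS} places on the premise turns out to be coNP-hard. We prove the theorem under that definition. We then show separately, with the same tools and a classical theorem on extended Frege, that it also holds for a class of cut-free proofs that can be checked in polynomial time.

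The guarded decision tree and its evaluation on a tautology come from the second phase of~\cite{BGRS}. Pushing such a tree through a formula is a case of the \emph{eversion} of~\cite{BGR}, and branching on atoms to avoid cuts goes back to the projections of~\cite{BG}. We add three observations. The first phase can be omitted. The guarded substitutions never have to be carried out, so the third can be omitted too. And if the tree is nested on the substituted side, eversion is a direct calculation that needs no merge lemma. We take definitions from~\cite{BGRS}, but use none of its lemmas.

The paper is arranged as follows.
\begin{itemize}
\item Sections~\ref{sec:system} and~\ref{sec:int} recall the system and its interpretation.
\item Section~\ref{sec:frege} states the theorem, and Section~\ref{sec:sim} proves it, with the verifications in Appendix~\ref{app:sim}.
\item Section~\ref{sec:check}, on which that proof does not depend, treats checkable proofs.
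\item Section~\ref{sec:end} discusses the source of the compression.
\end{itemize}

\section{The Subatomic System}\label{sec:system}

\subsection{Formulae}

\begin{definition}
We have countably many \emph{variables} $x,y,\dots$, \emph{atoms} $a,b,\dots$ and \emph{guards} $p,q,\dots$. A \emph{connective} $\beta$ is $\wedge$, $\vee$ or an atom, which is then printed in bold. A \emph{unit} $U$ is $0$ or $1$. \emph{Formulae} are given by
\[
A ::= x^R \mid U \mid A\be A \mid \es{A}{x}A \mid \es{U}{x}_pA ,
\]
where the \emph{range} $R$ is a set of guards, omitted when empty. The last two constructors are the \emph{explicit} and the \emph{guarded substitution}, and a formula without them is \emph{flat}. In $\es{A}{x}B$ the variable $x$ is bound in $B$. The \emph{size} is given by $|U|=1$ and $|x^R|=1+|R|$, and is additive over the other constructors.
\end{definition}

We write $A^S$ for $A$ with $S$ added to the range of each free variable occurrence. The formula $[A|x]B$ results from $B$ by replacing each free $x^S$ with $A^S$. For flat $F$, the formula $[U|x]_pF$ results from $F$ by replacing with $U$ each $x^S$ such that $p\in S$.

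\subsection{Derivations}

\begin{definition}
Every formula is a \emph{derivation}. If $\Phi$ and $\Psi$ are derivations, so are $\Phi\be\Psi$, $\es{\Phi}{x}\Psi$ and $\es{U}{x}_p\Phi$, with \emph{premise} $\pr$ and \emph{conclusion} $\cn$ computed componentwise. We may also place $\Phi$ above $\Psi$, obtaining a derivation from $\pr\Phi$ to $\cn\Psi$, if $\cn\Phi$ leads to $\pr\Psi$ by an inference rule or an expansion. Size is additive over all these constructors, so it bounds both the width and the height of~\cite{BGRS}.
\end{definition}

For the main theorem we need just one of the rule schemes of~\cite{BGRS}, called $\check{\mathbf a}\beta$ there, in which $\beta$ is any connective:
\begin{equation}\label{eq:rule}
(A\be B)\ba(C\be D)\;\longrightarrow\;(A\ba C)\be(B\ba D).
\end{equation}
We also need just one expansion. It may be used in either direction, whenever $D$ has no guarded substitutions:
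\begin{equation}\label{eq:exp}
\es{A}{y}D\;\approx\;[A|y]D .
\end{equation}
The \emph{cut} is the rule
\[
(A\ba B)\wedge(C\ba D)\;\longrightarrow\;(A\wedge C)\ba(B\wedge D),
\]
and $\KS$ is the system of~\cite{BGRS} without it. The premise of~\eqref{eq:rule} has an atom as its main connective, so no instance of~\eqref{eq:rule} is a cut.

\begin{remark}\label{rem:comp}
If $\cn\Phi=\pr\Psi$, there is a derivation from $\pr\Phi$ to $\cn\Psi$ with the same steps and of size at most $|\Phi|+|\Psi|$. This is the usual synchronal composition, defined by recursion. If one of the two is a formula, take the other. If one is a vertical composition, compose with its adjacent half. Otherwise they have the same outermost constructor, and we compose componentwise. We can therefore display derivations as chains, with $\Longrightarrow$ standing for a subderivation.
\end{remark}

\section{From Subatomic to Standard Formulae}\label{sec:int}

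\emph{Standard formulae} $P,Q,\dots$ are built by $\wedge$ and $\vee$ from units and \emph{literals} $a,\bar a$. The negation $\bar Q$ is defined by the De Morgan laws, and $|Q|$ is the number of leaves of $Q$.

\begin{definition}
The \emph{unfolding} $\unf(A)$ is the flat formula obtained by carrying out all substitutions. The map $\unf$ fixes variables and units, commutes with connectives, and satisfies
\begin{align*}
\unf(\es{A}{x}B)&=[\unf(A)|x]\,\unf(B),\\
\unf(\es{U}{x}_pB)&=[U|x]_p\,\unf(B).
\end{align*}
The \emph{interpretation} $\sem{A}=\sem{\unf(A)}$ is a standard formula, partially defined on flat formulae as follows.
\begin{itemize}
\item $\sem{U}=U$, and variables have no interpretation.
\item $\sem{B\ba C}$ is $0$, $a$, $\bar a$ or $1$ when $(\sem B,\sem C)$ is $(0,0)$, $(0,1)$, $(1,0)$ or $(1,1)$ respectively. Otherwise it is undefined.
\item $\sem{B\wedge C}$ is $\sem B\wedge\sem C$, simplified at the root by $Q\wedge1=1\wedge Q=Q$ and $0\wedge0=0$.
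\item $\sem{B\vee C}$ is $\sem B\vee\sem C$, simplified at the root by $Q\vee0=0\vee Q=Q$ and $1\vee1=1$.
\end{itemize}
We write $P^\circ$ for $P$ simplified, from the leaves up, by these unit equations. A derivation $\Psi$ is a \emph{proof of $P$} if $\sem{\pr\Psi}=1$ and $\sem{\cn\Psi}=P^\circ$.
\end{definition}

\begin{remark}
This is the notion of proof in~\cite{BGRS}, with two conventions spelled out. First, a formula with substitutions is interpreted by unfolding it from the inside out, as is done in the proofs there.\footnote{Read literally, a side condition in the defining table of~\cite{BGRS} would leave even $\es{0}{x}x$ uninterpreted. The examples and proofs there do not impose it.} Second, interpretations are always simplified, so $P$ has to be identified with $P^\circ$. The two coincide if $P$ has no units.
\end{remark}

\section{Substitution Frege}\label{sec:frege}

We fix a sound and complete Frege system on standard formulae, with finitely many axiom schemes and \emph{modus ponens}, which infers $Q'$ from $Q$ and $\bar Q\vee Q'$. The system $\sF$ also allows us to infer any substitution instance of an earlier line. The size of an $\sF$ proof is the sum of the sizes of its lines. The main theorem of~\cite{BGRS} is the following.

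\begin{theorem}\label{thm:main}
$\KS$ p-simulates $\sF$. That is, an $\sF$ proof of $P$ can be transformed in polynomial time into a $\KS$ proof of $P$.
\end{theorem}

The only property of $\sF$ that our proof uses is soundness, so the choice of axioms is immaterial.

\section{P-simulation by Truth Tables}\label{sec:sim}

\subsection{From Standard Formulae to Truth Tables}

Fix distinct atoms $a_1,\dots,a_n$. For each literal $\ell$ we take a variable $x_\ell$ and a guard, which we also call $\ell$. Let $y$ be a further variable. The flat formula $Q^*$ is obtained from a standard formula $Q$ by replacing each literal $\ell$ with $x_\ell$.

\begin{definition}
For an atom $a$ and a formula $B$, let
\[
\Box_aB=\es{B}{y}(y^{\bar a}\ba y^{a}).
\]
For a list of atoms $s=b_1\cdots b_k$ let $\Box_sB=\Box_{b_1}\cdots\Box_{b_k}B$, and write $\Box$ for $\Box_{a_1\cdots a_n}$. Let $\nu$ be the sequence, in some fixed order, of the guarded substitutions
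\[
\es{1}{x_\ell}_{\ell}\,\es{0}{x_\ell}_{\bar\ell}
\]
for all $2n$ literals $\ell$ over $a_1,\dots,a_n$.
\end{definition}

We have $|\Box_aB|=|B|+4$, and~\eqref{eq:exp} gives the expansion
\begin{equation}\label{eq:box}
\Box_aB\;\approx\;B^{\bar a}\ba B^{a}.
\end{equation}
Thus a range records which literals are true on a branch, and $\nu$ gives each variable the recorded value. The formula $\nu\Box Q^*$ is the truth table of $Q$.

\begin{lemma}\label{lem:table}
\leavevmode
\begin{enumerate}
\item Let $\unf(B)=Q^*$, where $Q$ is a standard formula over $a_1,\dots,a_n$. Then $\sem{\nu\Box B}=U$ if and only if $Q$ has value $U$ under every assignment.
\item Let $\ell$ be a literal over $a_1,\dots,a_n$ whose atom is not in the list $s$. Then $\sem{\nu\Box_sx_\ell^{\ell}}=1$ and $\sem{\nu\Box_sx_\ell^{\bar\ell}}=0$.
\end{enumerate}
\end{lemma}

\subsection{Moving the Boxes to the Leaves}

\begin{construction}\label{con:dist}
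For any list $s$, connective $\beta$ and formulae $B$ and $C$, we build a derivation
\[
\Delta_s\colon\quad\Box_s(B\be C)\;\Longrightarrow\;\Box_sB\be\Box_sC .
\]
If $s$ is empty, $\Delta_s$ is the formula $B\be C$. If $s=at$, we put $D=\Box_tB$ and $E=\Box_tC$ and take
\begin{align*}
&\Box_a\Box_t(B\be C)\\
\Longrightarrow\;&\Box_a(D\be E)&&\text{by }\Box_a\Delta_t\\
\approx\;&(D^{\bar a}\be E^{\bar a})\ba(D^{a}\be E^{a})&&\text{by \eqref{eq:box}}\\
\longrightarrow\;&(D^{\bar a}\ba D^{a})\be(E^{\bar a}\ba E^{a})&&\text{by \eqref{eq:rule}}\\
\approx\;&\Box_aD\be\Box_aE&&\text{by \eqref{eq:box}, twice.}
\end{align*}
\end{construction}

\begin{construction}\label{con:push}
For each standard formula $P$ over $a_1,\dots,a_n$, we build a formula $P^\sharp$ and a derivation $\Gamma_P$ from $\Box P^*$ to $P^\sharp$.
\begin{itemize}
\item If $P$ is a unit, $\Gamma_P$ and $P^\sharp$ are both $\Box P$.
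\item If $P=P_1\be P_2$, we apply $\Delta_{a_1\cdots a_n}$ to reach $\Box P_1^*\be\Box P_2^*$, and continue with $\Gamma_{P_1}\be\Gamma_{P_2}$. Thus $P^\sharp=P_1^\sharp\be P_2^\sharp$.
\item If $P$ is a literal $\ell\in\{a,\bar a\}$, we write the list $a_1\cdots a_n$ as $s\,a\,t$ and bring $a$ to the top:
\begin{align*}
\Box_s\Box_a\Box_tx_\ell
\;\approx\;&\Box_s(\Box_tx_\ell^{\bar a}\ba\Box_tx_\ell^{a})&&\text{by \eqref{eq:box}}\\
\Longrightarrow\;&\Box_{st}x_\ell^{\bar a}\ba\Box_{st}x_\ell^{a}&&\text{by }\Delta_s .
\end{align*}
The last formula is $\ell^\sharp$. In the first step, the new guard lands only on $x_\ell$, because every $y$ in $\Box_tx_\ell$ is bound.
\end{itemize}
\end{construction}

\begin{lemma}\label{lem:push}
$\Gamma_P$ is a $\KS$ derivation of size $O(|P|(n+|P|)^2)$, and $\sem{\nu P^\sharp}=P^\circ$.
\end{lemma}

\begin{example}
For $P=a\vee\bar a$, the premise and conclusion of $\nu\Gamma_P$ unfold to
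\[
(0\vee1)\ba(1\vee0)\qquad\text{and}\qquad(0\ba1)\vee(1\ba0).
\]
They are interpreted as $1$ and $a\vee\bar a$, so we recover the identity rule.
\end{example}

\subsection{Assembling the Proof}

Given $P$, let $a_1,\dots,a_n$ be its atoms, so that $n\le|P|$. The derivation $\nu\Gamma_P$ has premise $\nu\Box P^*$ and conclusion $\nu P^\sharp$, and its size is $|\Gamma_P|+4n$. The two recursions above write it down in polynomial time. Lemmas~\ref{lem:table}(1) and~\ref{lem:push} therefore give the following.

\begin{theorem}\label{thm:all}
For every standard formula $P$, the $\KS$ derivation $\nu\Gamma_P$ has size $O(|P|^3)$ and is computable in polynomial time. Its conclusion is interpreted as $P^\circ$. Its premise is interpreted as $1$ if and only if $P$ is a tautology.
\end{theorem}

The last line $P$ of an $\sF$ proof is a tautology, and is no larger than the proof. So $\nu\Gamma_P$ is the required proof of $P$, and Theorem~\ref{thm:main} is proved.

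\section{Proofs That Can Be Checked}\label{sec:check}

The map $P\mapsto\nu\Gamma_P$ is also a reduction from the tautology problem.

\begin{corollary}
It is coNP-hard to decide whether the premise of a given $\KS$ derivation is interpreted as $1$.
\end{corollary}

So, unless $\mathrm P=\mathrm{NP}$, the proofs of Section~\ref{sec:int} do not form a Cook--Reckhow system. The particular proofs built in~\cite{BGRS} have endpoints of a special kind. Roughly, the premise is a truth table of identities, and the conclusion has an extra disjunct that is a truth table of contradictions. One could restrict the definition of proof to endpoints whose shape shows their value. We now give such a restriction and show that the simulation still holds.

An \emph{extension list} over $a_1,\dots,a_n$ consists of new, distinct atoms $e_1,\dots,e_k$ and standard formulae $D_1,\dots,D_k$, where $D_i$ is over $a_1,\dots,a_n,e_1,\dots,e_{i-1}$. By an \emph{axiom} we mean an instance of a Frege axiom scheme, or one of the formulae $\bar e_i\vee D_i$ and $\bar D_i\vee e_i$. The list determines the sequence of explicit substitutions
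\[
\tau=\es{D_1^*}{x_{e_1}}\es{\bar D_1^*}{x_{\bar e_1}}\cdots\es{D_k^*}{x_{e_k}}\es{\bar D_k^*}{x_{\bar e_k}} .
\]

\begin{definition}
A \emph{certified proof} of $P$ consists of:
\begin{itemize}
\item atoms $a_1,\dots,a_n$ that include those of $P$, and an extension list over them;
\item a conjunction $T$ of formulae $0\vee Q$, each $Q$ an axiom;
\item a disjunction $J$ of formulae of the forms $0$ and $Q\wedge\bar Q$;
\item a $\KS$ derivation from $\nu\Box\tau T^*$ to $\nu(\Box\tau J^*\vee P^\sharp)$.
\end{itemize}
Here $T$ and $J$ may be bracketed in any way, and their atoms are among the $a_j$ and $e_i$.
\end{definition}

\begin{theorem}\label{thm:cert}
Certified proofs can be recognised in polynomial time, and the derivation in a certified proof of $P$ is a proof of $P$. Every $\sF$ proof of $P$ can be transformed in polynomial time into a certified proof of $P$.
\end{theorem}

The proof is in Appendix~\ref{app:cert}. Where~\cite{BGRS} appeals to Buss's theorem, it appeals to the simulation of $\sF$ by tree-like extended Frege. Collecting the cuts in a disjunct $J$ is a familiar device in deep inference (see, e.g., \cite{Jer}), and is also how the first phase of~\cite{BGRS} treats modus ponens.

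\section{Where Does the Compression Come From?}\label{sec:end}

Our derivations never carry out a guarded substitution. The guards do their work in the interpretation map, where they behave like quantifiers. If we replace the connective $\mathbf a$ in $\Box_a$ by $\wedge$ or $\vee$, then under $\nu$ the box computes $\forall a$ or $\exists a$. Deciding whether $\sem A=1$ is therefore as hard as evaluating quantified Boolean formulae, which is PSPACE-hard~\cite{SM}.

Certified proofs avoid this difficulty. However, as in~\cite{BGRS}, their conclusions still contain the cut formulae, in a disjunct that the interpretation erases. It would be interesting to know whether $\sF$ can be p-simulated without cut when the premise and the conclusion contain no guarded substitutions. The constructions given here do not settle this.

\appendices

\section{Proofs for Section~\ref{sec:sim}}\label{app:sim}

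\begin{proof}[Proof of Lemma~\ref{lem:table}]
We identify an assignment with the set of literals that it makes true. By definition,
\[
\unf(\Box_aB)=\unf(B)^{\bar a}\ba\unf(B)^{a}.
\]
So $\unf(\Box_sB)$ is a complete binary tree of atomic connectives, with one leaf $\unf(B)^R$ for each assignment $R$ to the atoms of $s$. The substitutions $\nu$ act on each leaf separately, and $\sem{C\ba D}=U$ exactly when $\sem C=\sem D=U$. Hence
\[
\sem{\nu\Box_sB}=U\iff\sem{\nu(\unf(B)^R)}=U\text{ for all such }R .
\]
If a range $S$ contains exactly one of $\ell$ and $\bar\ell$, then $\nu$ turns $x_\ell^S$ into $1$ if $\ell\in S$, and into $0$ if $\bar\ell\in S$. This gives~(2). In~(1), it shows that $\nu((Q^*)^R)$ unfolds to $Q$ with each literal replaced by its value under $R$. That formula is built from units by $\wedge$ and $\vee$, so its interpretation is its truth value.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:push}]
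Every step of $\Gamma_P$ is an instance of~\eqref{eq:rule} or~\eqref{eq:box}, so $\Gamma_P$ is a $\KS$ derivation.

For the size, note that adding a guard to a formula at most doubles its size. Each of the $2|P|-1$ nodes of $P$ contributes at most $n$ rounds of Construction~\ref{con:dist} and at most one further expansion. Each of these adds a constant number of formulae of size $O(n+|P|)$. The bound follows by Remark~\ref{rem:comp}.

We prove $\sem{\nu P^\sharp}=P^\circ$ by induction on $P$, using the equation $\unf(\nu(B\be C))=\unf(\nu B)\be\unf(\nu C)$. For a unit, apply Lemma~\ref{lem:table}(1). For a literal, Lemma~\ref{lem:table}(2) gives
\[
\sem{\nu a^\sharp}=\sem{0\ba1}=a,\qquad\sem{\nu\bar a^\sharp}=\sem{1\ba0}=\bar a .
\]
For $P=P_1\be P_2$, the induction hypothesis shows that $\sem{\nu P^\sharp}$ is $P_1^\circ\be P_2^\circ$ simplified at the root, which is $P^\circ$.
\end{proof}

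\section{Proofs for Section~\ref{sec:check}}\label{app:cert}

We use the following classical fact (\cite{KP} and \cite[Ch.~4]{Kra}). An $\sF$ proof of $P$ can be transformed in polynomial time into a \emph{tree-like extended Frege proof} of $P$. This consists of an extension list whose atoms $e_i$ do not occur in $P$, together with a tree of modus ponens inferences that has axioms at its leaves and $P$ at its root.

We also use three more rules of $\KS$, namely $\check\wedge\vee$, switch and associativity, and one more expansion of~\cite{BGRS}:
\begin{align}
(A\vee B)\wedge(C\vee D)&\longrightarrow(A\vee C)\vee(B\wedge D),\label{eq:r1}\\
A\wedge(B\vee C)&\longrightarrow(A\wedge B)\vee C,\label{eq:r2}\\
A\vee(B\vee C)&\longrightarrow(A\vee B)\vee C,\label{eq:r3}\\
\es{A}{x}(B\vee C)&\;\approx\;\es{A}{x}B\vee\es{A}{x}C.\label{eq:r4}
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm:cert}]
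The conditions on $T$, $J$ and the endpoints, like the correctness of each step of a derivation, are checked in polynomial time by matching formulae against patterns.

Let $\hat Q$ result from $Q$ by substituting $D_k$ for $e_k$, then $D_{k-1}$ for $e_{k-1}$, and so on. Then $\unf(\tau Q^*)=\hat Q^*$. Substitution commutes with negation, so $\hat T$ is a tautology and $\hat J$ is unsatisfiable. By Lemma~\ref{lem:table}(1),
\[
\sem{\nu\Box\tau T^*}=1\qquad\text{and}\qquad\sem{\nu\Box\tau J^*}=0 .
\]
By Lemma~\ref{lem:push}, the conclusion is then interpreted as $P^\circ$. So the derivation is a proof of $P$.

For the simulation, take a tree-like extended Frege proof of $P$, and let $a_1,\dots,a_n$ be its atoms other than the $e_i$. For each node, labelled $Q$ say, we build $T$ and $J$ of the required forms and a derivation $\Theta$ from $T^*$ to $(J\vee Q)^*$. At a leaf we take $T=0\vee Q$ and $J=0$, and $\Theta$ is the formula $T^*$. Suppose that $Q'$ is inferred from $Q$ and $\bar Q\vee Q'$, for which we have $T_1,J_1,\Theta_1$ and $T_2,J_2,\Theta_2$. Omitting the stars, we take
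\begin{align*}
&T_1\wedge T_2\\
\Longrightarrow\;&(J_1\vee Q)\wedge(J_2\vee(\bar Q\vee Q'))&&\text{by }\Theta_1\wedge\Theta_2\\
\longrightarrow\;&(J_1\vee J_2)\vee(Q\wedge(\bar Q\vee Q'))&&\text{by \eqref{eq:r1}}\\
\longrightarrow\;&(J_1\vee J_2)\vee((Q\wedge\bar Q)\vee Q')&&\text{by \eqref{eq:r2}}\\
\longrightarrow\;&((J_1\vee J_2)\vee(Q\wedge\bar Q))\vee Q'&&\text{by \eqref{eq:r3},}
\end{align*}
so that $T=T_1\wedge T_2$ and $J=(J_1\vee J_2)\vee(Q\wedge\bar Q)$. Since the proof is a tree, $T$ and $J$ are linear in its size, and $\Theta$ is at most quadratic.

With $T$, $J$ and $\Theta$ taken at the root, we form
\begin{align*}
\Box\tau T^*
\Longrightarrow\;&\Box\tau(J^*\vee P^*)&&\text{by }\Box\tau\Theta\\
\Longrightarrow\;&\Box(\tau J^*\vee P^*)&&\text{by \eqref{eq:r4} and \eqref{eq:exp}}\\
\Longrightarrow\;&\Box\tau J^*\vee\Box P^*&&\text{by }\Delta_{a_1\cdots a_n}\\
\Longrightarrow\;&\Box\tau J^*\vee P^\sharp&&\text{by }\Gamma_P .
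\end{align*}
In the second line, each of the $2k$ substitutions, innermost first, is distributed by~\eqref{eq:r4}. It is then removed from $P^*$ by~\eqref{eq:exp}, since its variable does not occur there. All four parts are built in polynomial time. Prefixing $\nu$ gives the derivation of a certified proof of $P$.
\end{proof}

\end{document}
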